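# A SHORT PROOF OF THE FUNCTIONAL LIMIT THEOREM FOR REGRESSION WITH COARSENED PREDICTORS

Claude

*Autonomous unpublished manuscript*

We consider the estimator that Delaigle, Hall and Müller proposed for regression on a coarsened predictor. Their main theorem states that its error, multiplied by $\sqrt n$, converges weakly to a Gaussian process in the uniform norm. We give a short proof in which the translates of the error density are expanded in a cosine series. The numerator and denominator of the estimator then become absolutely convergent series of sample means, and the theorem reduces to the multivariate central limit theorem and the triangle inequality. The limit process is constructed explicitly, and no tightness criterion, chaining or infinite-dimensional central limit theorem is used. A change in one step covers every Lipschitz error density.

## 1. Introduction.

1.1. *Model and estimator.* This paper concerns the prediction problem introduced by Delaigle, Hall and Müller [4]. The data $(W_1,Y_1),\ldots,(W_n,Y_n)$ are independent copies of a pair $(W,Y)$ of real random variables. Future responses are to be predicted from $X=W+\delta$, where $\delta$ is independent of $(W,Y)$ and has a known density $f_\delta$. The relevant regression function is $m(x)=\mathrm E(Y\mid X=x)$, that is,

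$$
(1.1)\qquad m=\varphi/\psi,\qquad \varphi(x)=\mathrm E\{Yf_\delta(x-W)\},\qquad \psi(x)=\mathrm E\{f_\delta(x-W)\}.
$$

The estimator of [4] replaces expectations by averages:

$$
(1.2)\qquad \hat m=\hat\varphi/\hat\psi,\qquad \hat\varphi(x)=\frac1n\sum_{i=1}^nY_if_\delta(x-W_i),\qquad \hat\psi(x)=\frac1n\sum_{i=1}^nf_\delta(x-W_i).
$$

Our purpose is to simplify the proof of Theorem 1 of [4], the functional limit theorem for $\sqrt n(\hat m-m)$.

1.2. *Earlier approaches.* The proof in [4] establishes finite-dimensional convergence and tightness. For the numerator and denominator, tightness comes from a moment criterion for increments, which rests on a maximal inequality; see Billingsley [2], Theorem 12.3. The ratio is then linearized, the remainder is bounded, and a further tightness argument is made using the derivatives of $\hat\varphi$ and $\hat\psi$.

That proof can be abbreviated by quoting general theory. Since the summands in (1.2) are Lipschitz in $x$, one may use a central limit theorem for continuous processes. References include Giné [5], Jain and Marcus [6] and van der Vaart [8], Example 19.7. The difficulty then passes to the chaining arguments behind those theorems. Alternatively, one may apply the Hilbert space central limit theorem in a Sobolev space and then an embedding theorem, as Chevallier, Coeurjolly and Waagepetersen [3] do for random fields. A Sobolev bound can also be used to prove tightness directly, after which one needs the Arzelà–Ascoli and Prokhorov theorems.

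1.3. *The present approach.* We separate the variables $x$ and $w$ by writing

$$
f_\delta(x-w)=\sum_{k\ge0}c_k(w)e_k(x),
$$

where the $e_k$ are cosines and $c_k(w)=O(k^{-2})$ uniformly in $w$. All the randomness in (1.2) then lies in coefficients that do not depend on $x$. A supremum over $x$ is bounded by summing their absolute values, as in the Weierstrass M-test. This one bound reduces the problem to finitely many dimensions and also constructs the continuous Gaussian limit, so there is no tightness step. The ratio is handled by an exact identity.

The individual devices are classical. Truncation as a means of proving weak convergence is Theorem 4.2 of [2]. Summability of coordinate standard deviations is the familiar condition for the central limit theorem in $\ell^1$; see Araujo and Giné [1]. Giné [5] derived central limit theorems for random Fourier series from entropy conditions. The bounds on Fourier coefficients are textbook ones (Katznelson [7], Chapter I), and the ratio identity is routine for Nadaraya–Watson estimators. Our contribution is to combine these devices into a direct proof for $\hat m$. Each of these steps is proved below in the form needed.

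## 2. Asymptotic results.

2.1. *Case where $f_\delta$ has a Lipschitz derivative.* Let $D\subset\mathbb R$ be any nonempty compact set, and give $\mathcal C(D)$ the uniform norm. We impose the following conditions.

(C$_1$) (smoothness) $f_\delta$ is bounded and differentiable, and $f_\delta'$ is bounded and Lipschitz continuous;

(C$_2$) (positive denominator) $\gamma=\inf_{x\in D}\psi(x)>0$;

(C$_3$) (second moment) $\mathrm E(Y^2)<\infty$.

All three are among the hypotheses of Theorem 1 of [4]. In the notation of that paper, (C$_1$) follows from (A$_{0,1}$), (A$_{1,1}$) and (A$_{1,2}$), while (C$_2$) is (A$_{0,3}$) and (C$_3$) is (A$_4$). The distribution of $(W,Y)$ is otherwise arbitrary.

Put $Z_n=\sqrt n(\hat m-m)$. If $\hat\psi$ vanishes somewhere on $D$, set $Z_n=0$. This event has probability tending to zero, so the convention is immaterial. Define

$$
\begin{aligned}
\psi_1(x_1,x_2)&=\mathrm E\{f_\delta(x_1-W)f_\delta(x_2-W)\},\\
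\mu(x_1,x_2)&=\mathrm E\{Yf_\delta(x_1-W)f_\delta(x_2-W)\},\\
\varphi_1(x_1,x_2)&=\mathrm E\{Y^2f_\delta(x_1-W)f_\delta(x_2-W)\},
\end{aligned}
$$

and write $\Rightarrow$ for weak convergence. The proofs of the next two results are in Section 3.

THEOREM 1 (Delaigle, Hall and Müller [4]). *If* (C$_1$)–(C$_3$) *hold, then $Z_n\Rightarrow Z$ in $\mathcal C(D)$, where $Z$ is a centered Gaussian process satisfying*

$$
(2.1)\qquad
\begin{aligned}
\operatorname{cov}\{Z(x_1),Z(x_2)\}
&=\frac{\varphi_1(x_1,x_2)}{\psi(x_1)\psi(x_2)}
+\frac{\psi_1(x_1,x_2)\varphi(x_1)\varphi(x_2)}{\psi^2(x_1)\psi^2(x_2)}\\
&\quad-\frac{\mu(x_1,x_2)\{\varphi(x_1)\psi(x_2)+\varphi(x_2)\psi(x_1)\}}{\psi^2(x_1)\psi^2(x_2)}.
\end{aligned}
$$

2.2. *Case where $f_\delta$ is only Lipschitz.* It is remarked in [4] that the assumptions on $f_\delta'$ can be relaxed. They can in fact be omitted, which admits Laplace and triangular errors, for example. This could be deduced from [6], but the series argument gives it in a few more lines.

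THEOREM 2. *Theorem 1 remains true if* (C$_1$) *is replaced by the assumption that $f_\delta$ is bounded and Lipschitz continuous.*

## 3. Proofs.

We use the multivariate central limit theorem, the existence of a Gaussian sequence with given covariances, and two basic facts about random elements of separable metric spaces ([8], Section 18.2). First, $\xi_n\Rightarrow\xi$ if $\mathrm EF(\xi_n)\to\mathrm EF(\xi)$ for every bounded real function $F$ with Lipschitz constant at most 1. Second (Slutsky's lemma), if $\xi_n\Rightarrow\xi$, the real numbers $t_n$ tend to 0, $H$ is continuous and $P\{\eta_n\ne H(\xi_n,t_n)\}\to0$, then $\eta_n\Rightarrow H(\xi,0)$.

Below, $|\cdot|$ is the Euclidean norm and $\|u\|=\sup_{x\in D}|u(x)|$.

3.1. *Proof of Theorem* 1. We need one deterministic lemma, which is proved at the end of this subsection.

LEMMA 1. *Under* (C$_1$), *there are continuous functions $e_k:D\to[-1,1]$ and $c_k:\mathbb R\to\mathbb R$, and a constant $B$, such that $|c_k|\le B(k+1)^{-2}$ and*

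$$
(3.1)\qquad f_\delta(x-w)=\sum_{k=0}^\infty c_k(w)e_k(x)\qquad\text{for all }x\in D,\ w\in\mathbb R.
$$

*Step* 1: *numerator and denominator.* Put $V=(Y,1)^\top$, $V_i=(Y_i,1)^\top$ and $\sigma_k=\{\mathrm E|Vc_k(W)|^2\}^{1/2}$. By Lemma 1 and (C$_3$),

$$
(3.2)\qquad \sum_{k=0}^\infty\sigma_k<\infty.
$$

We may therefore substitute (3.1) into (1.1) and take expectations term by term. This shows that $\varphi$ and $\psi$ are continuous on $D$, and that the process $U_n=\sqrt n(\hat\varphi-\varphi,\hat\psi-\psi)^\top$ satisfies

$$
U_n=\sum_{k=0}^\infty A_{nk}e_k,\qquad
A_{nk}=\frac1{\sqrt n}\sum_{i=1}^n\big[V_ic_k(W_i)-\mathrm E\{Vc_k(W)\}\big].
$$

Let $G_0,G_1,\ldots$ be centered, jointly Gaussian vectors in $\mathbb R^2$ with $\operatorname{cov}(G_j,G_k)=\operatorname{cov}\{Vc_j(W),Vc_k(W)\}$. Since the observations are independent, $\mathrm E|A_{nk}|^2=\mathrm E|G_k|^2\le\sigma_k^2$. Hence

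$$
(3.3)\qquad \mathrm E|A_{nk}|\le\sigma_k,\qquad \mathrm E|G_k|\le\sigma_k .
$$

In particular, $\sum_k|G_k|<\infty$ almost surely. The series $U=\sum_kG_ke_k$ thus converges uniformly almost surely, and defines a random element of $\mathcal C(D,\mathbb R^2)$.

Let $F$ be a bounded function on this space with Lipschitz constant at most 1. By (3.3), the bound $\|e_k\|\le1$ and the triangle inequality, for every $K$,

$$
|\mathrm EF(U_n)-\mathrm EF(U)|
\le\bigg|\mathrm EF\Big(\sum_{k\le K}A_{nk}e_k\Big)-\mathrm EF\Big(\sum_{k\le K}G_ke_k\Big)\bigg|+2\sum_{k>K}\sigma_k .
$$

The first term on the right tends to zero as $n\to\infty$, by the central limit theorem for $(A_{n0},\ldots,A_{nK})$ in $\mathbb R^{2K+2}$. Letting $K\to\infty$ afterwards, we obtain $U_n\Rightarrow U$.

By (3.2), the series for $U(x)$ and for $Vf_\delta(x-W)$ converge in mean square, and their partial sums have the same covariance function. Therefore $U$ is a centered Gaussian process with the covariance function of $x\mapsto Vf_\delta(x-W)$.

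*Step* 2: *the ratio.* Write $U_n^{(1)}$ and $U_n^{(2)}$ for the coordinates of $U_n$. Because $\varphi=m\psi$, whenever $\hat\psi>0$ on $D$ we have

$$
(3.4)\qquad Z_n=\frac{\sqrt n(\hat\varphi-m\hat\psi)}{\hat\psi}
=\frac{U_n^{(1)}-mU_n^{(2)}}{\psi+n^{-1/2}U_n^{(2)}}.
$$

The map

$$
H(u,t)=\frac{u^{(1)}-mu^{(2)}}{\max(\psi+tu^{(2)},\gamma/2)}
$$

is continuous from $\mathcal C(D,\mathbb R^2)\times\mathbb R$ to $\mathcal C(D)$. By (3.4) and (C$_2$), $Z_n=H(U_n,n^{-1/2})$ on the event $\|U_n\|\le\gamma\sqrt n/2$. The probability of this event tends to 1, since $\mathrm E\|U_n\|\le\sum_k\sigma_k$. Slutsky's lemma now gives

$$
Z_n\Rightarrow Z=H(U,0)=(U^{(1)}-mU^{(2)})/\psi .
$$

By Step 1, $Z$ is centered and Gaussian, with the covariance function of the process $\{Y-m(x)\}f_\delta(x-W)/\psi(x)$. The latter has mean zero by (1.1), so

$$
\operatorname{cov}\{Z(x_1),Z(x_2)\}
=\frac{\varphi_1(x_1,x_2)-\{m(x_1)+m(x_2)\}\mu(x_1,x_2)+m(x_1)m(x_2)\psi_1(x_1,x_2)}{\psi(x_1)\psi(x_2)}.
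$$

Substituting $m=\varphi/\psi$ yields (2.1). $\square$

PROOF OF LEMMA 1. Choose $a\in\mathbb R$ and $b>0$ with $D\subset[a,a+b\pi]$, and put $e_k(x)=\cos\{k(x-a)/b\}$. Let $c_k(w)$ be the cosine coefficients of $q(s)=f_\delta(a+bs-w)$ on $[0,\pi]$:

$$
c_0(w)=\frac1\pi\int_0^\pi q(s)\,ds,\qquad c_k(w)=\frac2\pi\int_0^\pi q(s)\cos ks\,ds\quad(k\ge1).
$$

These are continuous in $w$, and $|c_0|\le\sup f_\delta$. Since $q$ and $q'$ are Lipschitz, we may integrate by parts twice to obtain, for $k\ge1$,

$$
(3.5)\qquad
\begin{aligned}
c_k(w)&=-\frac2{\pi k}\int_0^\pi q'(s)\sin ks\,ds\\
&=\frac2{\pi k^2}\Big\{(-1)^kq'(\pi)-q'(0)-\int_0^\pi q''(s)\cos ks\,ds\Big\}.
\end{aligned}
$$

Here $q''$ exists almost everywhere and, by (C$_1$), both $q'$ and $q''$ are bounded uniformly in $w$. This gives $|c_k|\le B(k+1)^{-2}$.

As $\sum_k|c_k(w)|<\infty$, the series $\sum_kc_k(w)\cos ks$ converges uniformly to a continuous function with the same cosine coefficients as $q$. A continuous function on $[0,\pi]$ is determined by its cosine coefficients, so the sum is $q$. Taking $s=(x-a)/b$ proves (3.1). $\square$

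3.2. *Proof of Theorem* 2. Steps 1 and 2 use (C$_1$) only through (3.1) and (3.2), so it suffices to verify these. Define $q$, $c_k$ and $e_k$ as above, and let $L$ be the Lipschitz constant of $f_\delta$. The first equality in (3.5) still holds, and Bessel's inequality gives

$$
\sum_{k\ge1}k^2c_k(w)^2\le\frac2\pi\int_0^\pi q'(s)^2\,ds\le2b^2L^2\qquad\text{for all }w.
$$

Consequently $\sum_{k\ge1}k^2\sigma_k^2\le2b^2L^2\,\mathrm E|V|^2$. Also $\sigma_0<\infty$, because $c_0$ is bounded. Since $\sum_{k\ge1}k^{-2}<\infty$, the Cauchy–Schwarz inequality shows that $\sum_k|c_k(w)|$ and $\sum_k\sigma_k$ are both finite. Finiteness of the first sum gives (3.1), as in the last paragraph of the proof of Lemma 1, and finiteness of the second is (3.2). $\square$
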